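\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ess}{\mathsf E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

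\begin{document}

\title[Conformal measure rigidity]{Conformal measure rigidity via strong approximate transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oh showed that conformal measures detect whether a Zariski dense representation $\rho$ of a discrete group $\Ga$ extends to the ambient simple Lie group, both for rank one groups of divergence type and for Anosov representations. We give one short proof of the two theorems.

A covering argument on the boundary of $\Ga$ shows that every set of positive measure has translates of almost full measure. This property passes at once to the self-joining $(\id\times\rho)(\Ga)$. For a Zariski dense group, it forces every Jordan projection to be an essential value of the Iwasawa cocycle. The proof needs no information on the orbits or shadows of $\rho(\Ga)$, and it uses neither Myrberg points nor a differentiation theorem.
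\end{abstract}

\maketitle

\section{Introduction}

Fix two connected simple real algebraic groups $G_1$ and $G_2$, noncompact and with trivial centre,\footnote{If centres are allowed, the same proofs work with ``extends'' understood modulo the centres. Some such convention is unavoidable. Multiplying the inclusion of a Schottky subgroup of $\operatorname{SL}_2(\R)$ by a nontrivial character with values $\pm1$ changes nothing on the boundary, but the result does not extend.} and write $\F_1$ and $\F_2$ for their Furstenberg boundaries. Consider a Zariski dense discrete subgroup $\Ga<G_1$ with limit set $\La\subset\F_1$, together with a homomorphism
$$\rho:\Ga\to G_2$$
whose image is Zariski dense. We say that $\rho$ \emph{extends} if it is the restriction of a Lie group isomorphism $G_1\to G_2$. Throughout, $\rho$ is assumed to have a \emph{boundary map}, that is, a continuous $\rho$-equivariant injection
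$$f:\La\to\F_2 .$$
Kim and Oh \cite{KO} proved, in two settings, that the effect of $f$ on conformal measures decides whether $\rho$ extends. Their method was to study the \emph{self-joining}
$$\Ga_\rho=\{(\ga,\rho(\ga)):\ga\in\Ga\}<G_1\times G_2 .$$
The purpose of this paper is to give a simpler proof of their theorems. We keep the self-joining and replace the dynamical part of the argument.

\subsection*{Conformal measures}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple real algebraic group, with $\fa=\operatorname{Lie}A$ and Furstenberg boundary $\F=G/P$. The Iwasawa cocycle $\sigma:G\times\F\to\fa$ is determined by
$$gk\in K\exp(\sigma(g,kP))N\qquad(g\in G,\ k\in K).$$

\begin{definition}[Quint \cite{Q}]
Let $\Delta<G$ and $\psi\in\fa^*$. A Borel probability measure $\nu$ on $\F$ is \emph{$(\Delta,\psi)$-conformal}, or just $\Delta$-conformal, if
\begin{equation}\label{conf}
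\nu(gE)=\int_E e^{-\psi(\sigma(g,\xi))}\,d\nu(\xi)
\end{equation}
for all $g\in\Delta$ and all Borel sets $E\subset\F$. Its class $[\nu]$ is then called a \emph{$\Delta$-conformal measure class}.
\end{definition}

This is the definition used in \cite{KO}, where $-\sigma(g^{-1},\xi)$ is written $\beta_\xi(o,go)$.

\subsection*{Divergence-type groups}
Suppose that $\rank G_1=1$. Let $o$ be a point of the symmetric space of $G_1$ and $\delta_\Ga$ the critical exponent of $\Ga$. The group $\Ga$ has \emph{divergence type} when $\sum_{\ga\in\Ga}e^{-\delta_\Ga d(o,\ga o)}=\infty$. It then has exactly one conformal measure $\nu_\Ga$ of dimension $\delta_\Ga$, and $\nu_\Ga(\La)=1$.

\begin{theorem}\label{main}
Suppose that $\rank G_1=1$ and that $\Ga$ has divergence type. The following are equivalent:
\begin{enumerate}
\item $[f_*\nu_\Ga]$ is a $\rho(\Ga)$-conformal measure class;
\item some $\rho(\Ga)$-conformal measure is not singular to $f_*\nu_\Ga$;
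\item $\rho$ extends.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is \cite[Theorem 1.2]{KO}. There it is also assumed that $\rank G_2=1$ or that $f$ continuously extends the orbit map of $\rho$. We do not need either assumption.

\subsection*{Anosov representations}
Now let $G_1$ have any rank. The group $\Ga$ is \emph{Anosov} (with respect to a minimal parabolic subgroup) if it is word hyperbolic, its Gromov boundary is equivariantly homeomorphic to $\La$, and distinct points of $\La$ are in general position.

\begin{theorem}\label{anosov}
Suppose that $\Ga$ is Anosov, and let $\nu_\Ga$ be any $\Ga$-conformal measure on $\La$. Then conditions \textup{(1)--(3)} of Theorem \ref{main} are equivalent.
\end{theorem}

The case in which $\rho$ is also Anosov gives \cite[Theorem 1.5]{KO}.

\subsection*{On the earlier proofs}
For targets of rank one, Theorem \ref{main} goes back to Sullivan \cite{S82}, Tukia \cite{T} and Yue \cite{Y}. To reach higher rank, Kim and Oh show that almost every point of the graph of $f$ is a weak-Myrberg point of $\Ga_\rho$. This requires locating the limits of certain sequences $\rho(\ga_n)$, which is the reason for their extra assumption. They then adapt from Lee and Oh \cite{LO} a differentiation theorem for balls centred at loxodromic fixed points. Their Anosov theorem rests on the mutual singularity theorem of \cite{LO}. Kim \cite{K} carried the approach through Myrberg points over to hypertransverse groups.

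Kim and Zimmer \cite{KZ} found another route. They equip both boundary actions with shadows subject to a list of axioms, verify the axioms for Zariski dense groups, and prove that non-singularity keeps the two associated length functions on $\Ga$ a bounded distance apart. Their Theorem 1.21 covers transverse groups, coarsely conformal measures and measurable boundary maps, and it already removes the extra assumption of \cite{KO}. Thus what we offer for Theorems \ref{main} and \ref{anosov} is the proof, and not greater generality.

\subsection*{SAT measures and proofs of the main theorems}
Only one property of $\nu_\Ga$ will be transported to the self-joining.

\begin{definition}[Jaworski \cite{J}]
A probability measure $\nu$ which is quasi-invariant under a countable group $\Delta$ is \emph{strongly approximately transitive} (SAT) if
$$\sup_{\ga\in\Delta}\nu(\ga^{-1}B)=1\quad\text{whenever }\nu(B)>0 .$$
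\end{definition}

The image of a SAT measure under an equivariant Borel map is clearly SAT. The following theorem is the heart of the proof; the essential subgroup $\ess_\nu(\Delta)$ is recalled in Definition \ref{def.ess}.

\begin{theorem}\label{key}
Let $\Delta$ be a Zariski dense discrete subgroup of a connected semisimple real algebraic group $G$. If a measure $\nu$ on $\F$ is SAT for $\Delta$, then $\ess_\nu(\Delta)=\fa$.
\end{theorem}

Its proof is short because of the order in which choices are made. We first take any sequence $\ga_n$ with $\nu(\ga_n^{-1}B)\to1$. However this sequence degenerates, a subsequence of the functions $\sigma(\ga_n,\cdot)$ is equicontinuous on some open Bruhat cell. Only then do we conjugate a given loxodromic element so that its attracting point lies in that cell. The sequence $\ga_n$ therefore never has to be steered towards prescribed points, or even to be regular.

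It follows that a SAT conformal measure is singular to every conformal measure with a different linear form. Applied to $\Ga_\rho$, this reduces both theorems to showing that $\nu_\Ga$ is SAT, a statement in which $\rho$ does not appear. One Vitali covering proves it.

Apart from textbook facts on Lie groups and hyperbolic spaces, we quote only Benoist's theorems on Zariski dense subgroups (Theorem \ref{benoist}) and, for Theorem \ref{main}, the classical fact that $\nu_\Ga$ is carried by the conical limit set (Theorem \ref{hts}). Both are also background results in \cite{KO}.

\begin{remark}
The idea of studying the Busemann cocycle through the SAT property is due to Kaimanovich \cite{Ka}, who worked on boundaries of $\operatorname{CAT}(-1)$ spaces. Theorem \ref{key} is a higher rank form of that idea. Conjugates of a loxodromic element are also the source of essential values in \cite{R,LO,KO}. The passage from essential values to singularity comes from \cite{LO}, and the use of measures on the graph of $f$ comes from \cite{KO}. The SAT property of conformal measures is implicit in the usual density point proof of their ergodicity; see for instance \cite{R,MYJ,DK}. We prove all of these steps below.
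\end{remark}

\subsection*{Organization}
Section \ref{sec.pre} fixes notation. Section \ref{sec.ess} proves Theorem \ref{key}, and Section \ref{sec.join} deduces rigidity for any SAT conformal measure. Section \ref{sec.cover} contains the covering argument. Its hypotheses are checked for divergence-type groups in Section \ref{sec.div} and for Anosov groups in Section \ref{sec.ano}.

\section{Preliminaries}\label{sec.pre}

Let $G=KAN$ be as in the introduction, and fix a norm on $\fa$. Take the positive roots to be those occurring in $\operatorname{Lie}N$, and let $A^+\subset A$ be the corresponding closed chamber, so that $G=KA^+K$. We have $P=MAN$, where $M$ is the centralizer of $A$ in $K$.

\subsection*{Iwasawa cocycle}
The map $\sigma$ is continuous. For $g,h\in G$, $k\in K$, $a\in A$ and $\xi\in\F$,
\begin{equation}\label{cocycle}
\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi),\qquad \sigma(k,\xi)=0,\qquad \sigma(a,P)=\log a .
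\end{equation}
Any other Iwasawa decomposition is conjugate to ours by some $h\in G$. After the natural identifications, its cocycle is $\sigma(g,\xi)+\sigma(h^{-1},g\xi)-\sigma(h^{-1},\xi)$. This change multiplies conformal measures by positive continuous functions, so conformal measure classes do not depend on the decomposition.

\subsection*{The open cell}
Let $\fn^-$ be the sum of the negative root spaces. The map $Z\mapsto e^ZP$ is a homeomorphism from $\fn^-$ onto the open Bruhat cell $\Omega\subset\F$. For $h\in G$ and $\xi\in\F$, the set $\{g\in G:g\xi\in h\Omega\}$ is nonempty and Zariski open. Since $G$ is Zariski irreducible, we obtain:

\begin{lemma}\label{move}
Let $\Delta<G$ be Zariski dense and $h\in G$. Every finite subset of $\F$ is moved into $h\Omega$ by some element of $\Delta$.
\end{lemma}

Note also that $\Ga$ has no finite orbit in $\F_1$, since its finite index subgroups are Zariski dense and so lie in no proper parabolic subgroup.

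\subsection*{Loxodromic elements}
An element $g=hamh^{-1}$ with $h\in G$, $m\in M$ and $a$ in the interior of $A^+$ is called \emph{loxodromic}. Its Jordan projection is $\la(g)=\log a$. It fixes $y_g=hP$, and $g^n\xi\to y_g$ for every $\xi\in h\Omega$. By \eqref{cocycle},
\begin{equation}\label{period}
\sigma(g,y_g)=\la(g).
\end{equation}

\begin{theorem}[Benoist \cite{B1,B2}]\label{benoist}
Let $\Delta<G$ be a Zariski dense discrete subgroup.
\begin{enumerate}
\item There is a smallest nonempty closed $\Delta$-invariant subset of $\F$, the limit set of $\Delta$. It contains $y_g$ for every loxodromic $g\in\Delta$.
\item The Jordan projections of the loxodromic elements of $\Delta$ generate a dense subgroup of $\fa$.
\end{enumerate}
\end{theorem}

\section{SAT measures and essential subgroups}\label{sec.ess}

In this section $\Delta<G$ is Zariski dense and discrete, and $\nu$ is a $\Delta$-quasi-invariant probability measure on $\F$.

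\begin{definition}[Schmidt \cite{Sch}]\label{def.ess}
A vector $u\in\fa$ belongs to $\ess_\nu(\Delta)$ if, for every Borel set $B$ with $\nu(B)>0$ and every $\e>0$, there is $h\in\Delta$ such that
$$\nu\{\xi\in B\cap h^{-1}B:\ \|\sigma(h,\xi)-u\|<\e\}>0 .$$
\end{definition}

The set $\ess_\nu(\Delta)$ is closed and contains $0$. It is a subgroup by \eqref{cocycle}: use $h^{-1}$ for $-u$, and for $u+v$ apply the condition on $v$ to the image under $h$ of the displayed set.

\begin{lemma}\label{equi}
Every sequence in $G$ has a subsequence $(\ga_n)$ such that, for some $l\in K$, the functions $\sigma(\ga_n,\cdot)$ are equicontinuous at each point of $l^{-1}\Omega$.
\end{lemma}

\begin{proof}
Put $F(Z)=\sigma(e^Z,P)$ for $Z\in\fn^-$. Applying $\sigma(\cdot,P)$ to the identity $ae^Z=e^{\Ad(a)Z}a$ gives
$$\sigma(a,e^ZP)=\log a+F(\Ad(a)Z)-F(Z)\qquad(a\in A).$$
Give $\fn^-$ a Euclidean norm in which the root spaces are orthogonal. For $a\in A^+$ the operator $\Ad(a)$ has norm at most $1$ on $\fn^-$, and $F$ is uniformly continuous on bounded sets. Hence the family $\{\sigma(a,\cdot):a\in A^+\}$ is equicontinuous at each point of $\Omega$.

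Now write $\ga_n=k_na_nl_n\in KA^+K$ and pass to a subsequence with $l_n\to l$. Since $\sigma(\ga_n,\xi)=\sigma(a_n,l_n\xi)$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{key}}
By Theorem \ref{benoist}(2), it is enough to show that $\la(g)\in\ess_\nu(\Delta)$ for every loxodromic $g\in\Delta$. Let $\nu(B)>0$ and $\e>0$. Choose $\ga_n\in\Delta$ with $\nu(\ga_n^{-1}B)\to1$, and pass to a subsequence as in Lemma \ref{equi}. Conjugating $g$ in $\Delta$ does not change $\la(g)$, so by Lemma \ref{move} we may assume that $y_g\in l^{-1}\Omega$.

Since $g$ fixes $y_g$, equicontinuity and \eqref{period} give an open neighbourhood $U$ of $y_g$ such that
\begin{equation}\label{near}
\|\sigma(\ga_n,g\xi)-\sigma(\ga_n,\xi)\|+\|\sigma(g,\xi)-\la(g)\|<\e
\end{equation}
for all $\xi\in U$ and all $n$. The support of $\nu$ is closed and invariant, so $\nu(U)>0$ by Theorem \ref{benoist}(1). As $g_*\nu\ll\nu$, we also have $\nu(g^{-1}\ga_n^{-1}B)\to1$. We can therefore fix $\ga=\ga_n$ for which
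$$U'=U\cap\ga^{-1}B\cap g^{-1}\ga^{-1}B$$
has positive measure.

Let $h=\ga g\ga^{-1}$. For $\xi\in U'$, both $\ga\xi$ and $h\ga\xi=\ga g\xi$ lie in $B$, and
$$\sigma(h,\ga\xi)=\sigma(\ga,g\xi)+\sigma(g,\xi)-\sigma(\ga,\xi)$$
is within $\e$ of $\la(g)$ by \eqref{near}. Since $\nu(\ga U')>0$, this proves that $\la(g)\in\ess_\nu(\Delta)$. \qed

\begin{cor}\label{singular}
Let $\nu$ be $(\Delta,\psi)$-conformal and SAT, and let $\nu'$ be $(\Delta,\psi')$-conformal. If $\nu$ and $\nu'$ are not mutually singular, then $\psi=\psi'$.
\end{cor}

\begin{proof}
Let $q\nu$ be the part of $\nu'$ which is absolutely continuous with respect to $\nu$; it is nonzero by hypothesis. For $h\in\Delta$, the absolutely continuous part of $E\mapsto\nu'(hE)$ can be computed from \eqref{conf} for $\nu$, or from \eqref{conf} for $\nu'$. Comparing the results gives
$$q(h\xi)\,e^{-\psi(\sigma(h,\xi))}=q(\xi)\,e^{-\psi'(\sigma(h,\xi))}\quad\text{for $\nu$-a.e.\ }\xi .$$
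Put $\varphi=\psi-\psi'$. Given $\e>0$, choose $B$ with $\nu(B)>0$ on which $q$ is positive and $\log q$ varies by less than $\e$. Then $|\varphi(\sigma(h,\xi))|<\e$ for every $h\in\Delta$ and almost every $\xi\in B\cap h^{-1}B$. Hence $|\varphi(u)|\le(1+\|\varphi\|)\e$ for every $u\in\ess_\nu(\Delta)=\fa$. As $\e$ is arbitrary, $\varphi=0$.
\end{proof}

\section{SAT measures of self-joinings}\label{sec.join}

We return to $\Ga$, $\rho$ and $f$, with no restriction on the ranks. For $G=G_1\times G_2$ we have $\F=\F_1\times\F_2$ and $\fa=\fa_1\oplus\fa_2$, and $\sigma$ is computed factor by factor. The next lemma is the standard Goursat argument (cf.\ \cite{DaK} and \cite[Lemma 4.2]{KO}).

\begin{lemma}\label{goursat}
If $\Ga_\rho$ is not Zariski dense in $G$, then $\rho$ extends.
\end{lemma}

\begin{proof}
The Zariski closure $H$ of $\Ga_\rho$ has finitely many components, and its Lie algebra $\fh$ is a proper subalgebra of $\fg_1\oplus\fg_2$, where $\fg_i=\operatorname{Lie}G_i$. The projection of $\fh$ to $\fg_i$ is invariant under a Zariski dense subgroup of $G_i$, so it is an ideal. It is nonzero because $H$ has infinite image in $G_i$. Thus both projections are onto.

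It follows that $\fh\cap\fg_i$ is an ideal of $\fg_i$. It cannot be $\fg_i$, since $\fh$ is proper, so it is zero. Hence $\fh$ is the graph of an isomorphism $\theta:\fg_1\to\fg_2$. As $\Ad(\Ga_\rho)$ preserves $\fh$, we have $\Ad\rho(\ga)=\theta\circ\Ad\ga\circ\theta^{-1}$ for all $\ga\in\Ga$. Since $\Ad$ identifies $G_i$ with $\operatorname{Aut}(\fg_i)^\circ$, conjugation by $\theta$ extends $\rho$.
\end{proof}

\begin{theorem}\label{general}
Let $\nu_\Ga$ be a $\Ga$-conformal measure on $\La$ which is SAT. Then conditions \textup{(1)--(3)} of Theorem \ref{main} are equivalent.
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

\emph{$(2)\Rightarrow(3)$.} Let $\nu_\Ga$ be $(\Ga,\psi_1)$-conformal, and let $\nu_2$ be a $(\rho(\Ga),\psi_2)$-conformal measure which is not singular to $f_*\nu_\Ga$. The invariant set $f(\La)$ has positive $\nu_2$-measure. After restricting and normalizing, we may assume that it has full measure. The measures
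$$\nu=(\id\times f)_*\nu_\Ga\qquad\text{and}\qquad\nu'=(f^{-1}\times\id)_*\nu_2$$
on the graph of $f$ are not mutually singular, being the images of $f_*\nu_\Ga$ and $\nu_2$ under the same map. By equivariance, $\nu$ is SAT for $\Ga_\rho$, and $\nu$ and $\nu'$ satisfy \eqref{conf} for $\Ga_\rho$ with the forms
$$\psi(u_1,u_2)=\psi_1(u_1)\qquad\text{and}\qquad\psi'(u_1,u_2)=\psi_2(u_2).$$

These forms are distinct. Otherwise $\psi_1=0$, so that $\nu_\Ga$ is invariant. An invariant SAT measure takes only the values $0$ and $1$, so $\nu_\Ga$ would be a point mass, whereas $\Ga$ has no fixed point in $\F_1$. By Corollary \ref{singular}, the discrete group $\Ga_\rho$ is not Zariski dense, and Lemma \ref{goursat} gives (3).

\emph{$(3)\Rightarrow(1)$.} Identify $G_2$ with $G_1$ by the extension, so that $\rho$ is the inclusion. It suffices to show that $f$ is the identity on $\La$. Let $g=hamh^{-1}\in\Ga$ be loxodromic. By Lemma \ref{move} and equivariance, there is $\xi\in\La$ such that $\xi$ and $f(\xi)$ both lie in $h\Omega$. Then
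$$f(y_g)=\lim f(g^n\xi)=\lim g^nf(\xi)=y_g .$$
The fixed points of $f$ thus form a nonempty closed invariant subset of $\La$, which must be $\La$.
\end{proof}

\section{Shadows and the SAT property}\label{sec.cover}

In this section $\Ga$ is any group acting properly by isometries on a proper geodesic Gromov hyperbolic space $(Y,d)$, with no finite orbit in $\partial Y$. Fix $o\in Y$ and write $|\ga|=d(o,\ga o)$.

\subsection*{Shadows}
Extend the Gromov product $\gp xy=\frac12(d(o,x)+d(o,y)-d(x,y))$ to $Y\cup\partial Y$ by taking lower limits, so that it is lower semicontinuous. Equip $\partial Y$ with a visual metric, which is comparable to a positive power of $e^{-\gp\xi\eta}$ (see \cite[III.H.3]{BH}). There is $c\ge0$ such that
\begin{gather}
\gp xz\ge\min\{\gp xy,\gp yz\}-c,\label{hyp}\\
\bigl|\gp{\ga o}{\ga x}+\gp{\ga^{-1}o}{x}-|\ga|\bigr|\le c\label{flip}
\end{gather}
for all $x,y,z\in Y\cup\partial Y$ and $\ga\in\Ga$. (The left side of \eqref{flip} vanishes for $x\in Y$, and passing to the boundary costs a bounded error.) For $R>0$, define the open set
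$$O_R(\ga)=\{\xi\in\partial Y:\gp{\ga o}{\xi}>|\ga|-R\}.$$
These shadows have three properties.
\begin{enumerate}
\item[(S1)] If $\xi,\eta\in O_R(\ga)$, then $\gp\xi\eta>|\ga|-R-c$.
\item[(S2)] If $|\ga|\le|\ga'|$ and $O_R(\ga)$ meets $O_R(\ga')$, then $O_R(\ga')\subset O_{R+2c}(\ga)$.
\item[(S3)] If $\xi,\eta\in\partial Y\setminus\ga^{-1}O_R(\ga)$, then $\gp\xi\eta\ge R-2c$.
\end{enumerate}
Indeed, (S1) is \eqref{hyp} with $y=\ga o$. For (S2), apply (S1) to $\ga'$, and then \eqref{hyp} with $y$ a common point of the two shadows. In (S3), both $\gp{\ga^{-1}o}\xi$ and $\gp{\ga^{-1}o}\eta$ are at least $R-c$ by \eqref{flip}, and \eqref{hyp} applies again.

A point $\xi\in\partial Y$ is \emph{conical} if, for some $R$, it lies in $O_R(\ga)$ for infinitely many $\ga$. Equivalently, infinitely many points of $\Ga o$ lie within a bounded distance of a geodesic ray from $o$ to $\xi$.

\subsection*{The covering argument}
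Let $\nu$ be a Borel probability measure on $\partial Y$ such that $\nu(\ga E)=\int_EJ_\ga\,d\nu$ for all $\ga\in\Ga$ and Borel sets $E$, where the $J_\ga$ are positive Borel functions. We say that $\nu$ has \emph{bounded distortion} if for every $R$ there is $C_R$ such that
$$J_\ga(\xi)\le C_RJ_\ga(\eta)\quad\text{for all }\ga\in\Ga\text{ and }\xi,\eta\in\ga^{-1}O_R(\ga).$$
Integrating over $\xi\in\ga^{-1}O_R(\ga)$ and $\eta\in\ga^{-1}E$, we then get
\begin{equation}\label{dist}
\nu(O_R(\ga))\,\nu(\ga^{-1}E)\le C_R\,\nu(E)\quad\text{for all Borel }E\subset O_R(\ga).
\end{equation}

\begin{prop}\label{sat}
If $\nu$ has bounded distortion and $\nu$-almost every point is conical, then $\nu$ is SAT.
\end{prop}

\begin{proof}
Let $\nu(B)>0$. After shrinking $B$, we may assume that there is $R_0$ such that each point of $B$ lies in $O_{R_0}(\ga)$ for infinitely many $\ga$. We claim that, for every $R\ge R_0$,
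$$m:=\inf_{\ga\in\Ga}\nu\bigl(\ga^{-1}(O_R(\ga)\setminus B)\bigr)=0 .$$

Let $W\supset B$ be open. By (S1) and properness, the shadows $O_R(\ga)$ contained in $W$ cover $B$. Run through them in order of nondecreasing $|\ga|$, keeping each one which is disjoint from those already kept. Let $I\subset\Ga$ index the shadows kept. By (S2), the sets $O_{R+2c}(\ga)$ with $\ga\in I$ cover $B$. So \eqref{dist} gives
$$m\,\nu(B)\le\sum_{\ga\in I}m\,\nu(O_{R+2c}(\ga))\le C_{R+2c}\sum_{\ga\in I}\nu(O_R(\ga)\setminus B)\le C_{R+2c}\,\nu(W\setminus B).$$
The claim follows from the outer regularity of $\nu$.

Letting $R\to\infty$ and using (S3), we find $\ga_n\in\Ga$ and closed sets $S_n$, with diameters tending to $0$, such that
\begin{equation}\label{almost}
\nu(\ga_n^{-1}B\cup S_n)\to1 .
\end{equation}
After passing to a subsequence, there is $b\in\partial Y$ such that every neighbourhood of $b$ contains $S_n$ for large $n$. Hence $\liminf\nu(\ga_n^{-1}B)\ge1-\nu(\{b\})$.

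It remains to see that $\nu$ has no atoms. If $\xi$ were an atom, we could take $B=\{\xi\}$ above and assume also that $\ga_n^{-1}\xi\to b'$. By \eqref{almost}, every neighbourhood of $\{b,b'\}$ would have full measure. The support of $\nu$ would then be a finite invariant set, contrary to our assumption on $\Ga$.
\end{proof}

\section{Measure class rigidity for divergence-type groups}\label{sec.div}

Let $\rank G_1=1$. Take $Y$ to be the symmetric space of $G_1$, so that $\partial Y=\F_1$, and let $o$ be the point fixed by the chosen maximal compact subgroup. Identify $\fa_1$ with $\R$ by arc length. A conformal measure has dimension $\delta$ if its linear form is $t\mapsto\delta t$. We use the following part of the Hopf--Tsuji--Sullivan dichotomy.

\begin{theorem}[\cite{S79}, {\cite[Theorem 1.7 and Corollary 1.8]{R}}]\label{hts}
If $\Ga$ has divergence type, then it has a unique conformal measure $\nu_\Ga$ of dimension $\delta_\Ga$, and $\nu_\Ga$-almost every point is conical.
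\end{theorem}

\subsection*{Proof of Theorem \ref{main}}
In rank one, $\sigma$ is the Busemann cocycle:
$$\sigma(\ga,\xi)=\lim_{x\to\xi}\bigl(d(\ga^{-1}o,x)-d(o,x)\bigr)=2\gp{\ga o}{\ga\xi}-|\ga| .$$
For $\xi\in\ga^{-1}O_R(\ga)$, this lies between $|\ga|-2R$ and $|\ga|$. Since $J_\ga=e^{-\delta_\Ga\sigma(\ga,\cdot)}$, the measure $\nu_\Ga$ has bounded distortion, with $C_R=e^{2\delta_\Ga R}$. It is SAT by Theorem \ref{hts} and Proposition \ref{sat}, so Theorem \ref{general} applies. \qed

\begin{remark}
Since $\nu_\Ga$ is SAT, so is $\nu=(\id\times f)_*\nu_\Ga$ for any equivariant Borel map $f$, injective or not. Theorem \ref{key} therefore gives $\ess_\nu(\Ga_\rho)=\fa$ whenever $\Ga_\rho$ is Zariski dense, even if $G_2$ is only semisimple. This recovers \cite[Theorem 7.1]{KO}, the main step in the dichotomy \cite[Theorem 1.8]{KO}. The other equivalences in that dichotomy are not needed here, and we do not reprove them.
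\end{remark}

\section{Measure class rigidity for Anosov groups}\label{sec.ano}

Let $\Ga<G_1$ be Anosov. Take $Y$ to be a Cayley graph of $\Ga$, let $o$ be the identity, and identify $\partial Y$ with $\La$. Every point of $\partial Y$ is conical, since the vertices of a geodesic ray lie in $\Ga o$. The notation of Section \ref{sec.pre} now refers to $G_1$.

Let $w_0\in K$ represent the longest Weyl element. The pairs in general position form the open orbit $\F_1^{(2)}=G_1\cdot(P,w_0P)\simeq G_1/MA$. On this orbit consider the vector-valued Gromov product (cf.\ \cite{Sa})
$$\cG(hP,hw_0P)=\sigma(h,P)-\Ad(w_0)\sigma(h,w_0P).$$
It is well defined and continuous, because $\sigma(am,P)=\log a=\Ad(w_0)\sigma(am,w_0P)$ for $a\in A$ and $m\in M$. By \eqref{cocycle}, for $g\in G_1$ and $(\xi,\eta)\in\F_1^{(2)}$,
\begin{equation}\label{gromov}
\sigma(g,\xi)=\cG(g\xi,g\eta)-\cG(\xi,\eta)+\Ad(w_0)\sigma(g,\eta).
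\end{equation}

\begin{lemma}\label{osc}
For each $R>0$, the oscillation of $\sigma(\ga,\cdot)$ on $\ga^{-1}O_R(\ga)$ is bounded independently of $\ga\in\Ga$.
\end{lemma}

\begin{proof}
Fix distinct $\zeta_1,\zeta_2\in\partial Y$, and put $t=\gp{\zeta_1}{\zeta_2}+c$ and $T=R+t+3c$. Only finitely many $\ga$ have $|\ga|\le T$, and each $\sigma(\ga,\cdot)$ is bounded, so we may assume that $|\ga|>T$.

By \eqref{hyp}, we have $\gp{\ga o}{\zeta_j}\le t$ for some $j$. Let $\eta=\ga^{-1}\zeta_j$. For every $\xi\in\ga^{-1}O_R(\ga)$ we have, using \eqref{flip} for the second line,
\begin{align*}
\gp{\ga o}{\ga\eta}&\le t, & \gp{\ga o}{\ga\xi}&>|\ga|-R>t+c,\\
\gp{\ga^{-1}o}{\xi}&\le R+c, & \gp{\ga^{-1}o}{\eta}&\ge|\ga|-t-c>R+2c .
\end{align*}
By \eqref{hyp}, the first line gives $\gp{\ga\xi}{\ga\eta}\le t+c$ and the second gives $\gp\xi\eta\le R+2c$. So $(\xi,\eta)$ and $(\ga\xi,\ga\eta)$ both lie in
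$$\{(x,y)\in\La\times\La:\gp xy\le T\}.$$
This set is compact and misses the diagonal. Since $\Ga$ is Anosov, it is contained in $\F_1^{(2)}$, and so $\cG$ is bounded on it. The lemma now follows from \eqref{gromov} with $g=\ga$, as the last term there does not depend on $\xi$.
\end{proof}

\subsection*{Proof of Theorem \ref{anosov}}
If $\nu_\Ga$ is $(\Ga,\psi)$-conformal, then $J_\ga=e^{-\psi(\sigma(\ga,\cdot))}$, so $\nu_\Ga$ has bounded distortion by Lemma \ref{osc}. It is SAT by Proposition \ref{sat}, and Theorem \ref{general} applies. \qed

\end{document}
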